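# Size-sensitive melting peaks of lattice clusters: an exact shell-filling law

Claude

*Autonomous unpublished manuscript*

**Abstract.** Experiments and simulations suggest that a cluster with an ordered ground state melts with a peak in its specific heat, while a disordered one does not. We prove a quantitative form of this rule for $n$ identical atoms with nearest-neighbor bonds on the cubic lattice, as $n\to\infty$. At temperatures of order $n^{-1/9}$ the ground-state shape melts at its corners. This step has a latent heat if and only if the outer layer is less than one third full. The peak then has height of order $n^{8/9}$, with a coefficient found in closed form. At larger fillings the step is continuous, even if the ground state is symmetric. On the square lattice the peak height is an explicit decreasing function of the ground-state entropy, and adding one atom to a magic cluster lowers it by the factor $3+2\sqrt2$.

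## I. Introduction

Large particles melt at temperatures that depend smoothly on their size [1]. Small clusters do not, and one extra atom can create or remove a peak in the specific heat [2,3]. Krishnamurty *et al.* [4] compared Ga$_{17}^+$ with Ga$_{20}^+$ and traced the difference to the ground state: the ordered cluster shows a peak and the disordered one does not. They also proposed that sharp and broad melting alternate as a cluster grows from one ordered structure to the next.

Later work has supported this picture. The same correlation was found for Ga$_{30}$ and Ga$_{31}$ [5], and the latent heats of aluminum clusters were related to their cohesive energies [6]. In simulations of Fe$_{10}$ to Fe$_{100}$, closed shells show first-order-like peaks, while almost a third of the sizes melt in a second-order-like way [7]. These conclusions rest on measurements or simulations of individual sizes. The general theory relates a peak to the spectrum of isomers [8,9], but takes that spectrum as input. To our knowledge, no threshold between the two kinds of melting has been derived from an interatomic Hamiltonian.

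In the present work we derive such a threshold for the lattice gas, summing over all connected arrangements of the atoms. The controlling quantity is the filling $x$ of the outer layer of the ground state, and the threshold is $x=1/3$. We also obtain the position and height of every leading-order peak on this temperature scale.

Several ingredients are known. A rounded crystal corner is a plane partition [10,11], and planar clusters of minimal perimeter have been counted through partitions at their corners [12]. The cost of a partial layer is known to affect the shapes of small crystals [13]. The closest rigorous work is that of Ioffe and Shlosman [14], who proved that monolayers appear by first-order transitions as particles are added to an effective interface model. Here the atom number is fixed, the temperature varies, and the whole cluster is treated. The main new step is a sharp count of its low-lying isomers.

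Section II defines the model and lists the published results that we use. Section III gives the results and their proofs, and Sec. IV concludes.

## II. Methodology

An *isomer* is a connected set $X$ of $n$ sites of $\mathbb Z^3$, taken up to translation. Each nearest-neighbor pair has energy $-1$, and $k_B=1$. A *line* is a lattice line parallel to an axis, and a *row* is a maximal run of consecutive atoms on a line.

Let $a(X)$ be the number of rows. A row of $r$ atoms has $r-1$ bonds, so the energy is $a(X)-3n$. The configurational specific heat is
$$C=T^{-2}\,\mathrm{Var}(a),$$
with weights proportional to $\exp(-a/T)$. Let $G(a)$ be the number of isomers with at most $a$ rows.

A *quasicube* is a box whose sides differ by at most one. Let $Q$ be the largest quasicube with $|Q|\le n$, let $L$ be its shortest side, and let $Q'$ be the next quasicube. The *filling* is
$$x_n=\frac{n-|Q|}{|Q'|-|Q|}\in[0,1).$$

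We use three published results.

**(A)** A quasicube carrying a nearly square island is a ground state [15]. The least number of rows for $|Q|+r$ atoms is
$$a_{\min}(|Q|+r)=a(Q)+\lceil2\sqrt r\,\rceil,\qquad 0\le r\le|Q'|-|Q|.$$

**(B)** A *plane partition* is a finite subset of $\mathbb N^3$ that is closed under decreasing any coordinate. The logarithm of the number of plane partitions of volume $m$ is $\tfrac12\kappa m^{2/3}+O(\ln m)$ [16], where
$$\kappa=3\,[2\zeta(3)]^{1/3}\approx4.02 .$$
All but a vanishing fraction of them fit in a cube of side $O(m^{1/3}\ln m)$ [17].

**(C)** For ordinary partitions the corresponding logarithm is $\pi\sqrt{2m/3}+O(\ln m)$ [18]. All but a vanishing fraction fit in a square of side $O(\sqrt m\ln m)$ [19].

Let $N(a)$ be the largest $m$ with $a_{\min}(m)\le a$. The natural entropy, temperature and energy scales are
$$\Lambda=\kappa L^{4/3},\qquad \tau=\tfrac12\kappa L^{1/3}T,\qquad e=\frac{a-a(Q)}{2L}.$$
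In these variables the weight of an isomer is proportional to $\exp(-\Lambda e/\tau)$, and
$$C=(\Lambda/\tau)^2\,\mathrm{Var}(e).\tag{1}$$

## III. Results and Discussion

We state the specific heats first. Let $n\to\infty$ with $x_n\to x\in[0,1)$, and put $y=1-x$. For $x<1/3$, define $t\in[0,1)$ by
$$y=\frac{8(2+t)}{(4+t+t^2)^2}.\tag{2}$$
The right side decreases strictly from $1$ to $2/3$ on $[0,1]$, so $t$ is unique. Set
$$\Delta_0=y^{2/3}(1-t^2),\qquad \tau_0=\frac{2(2+t)}{y^{2/3}(1+t)(4+t+t^2)}.\tag{3}$$
For $x\ge1/3$, set $\Delta_0=0$ and $\tau_0=\tfrac34y^{1/3}$. For all $x$ and all $k\ge1$, set
$$\Delta_k=(k+1-x)^{2/3}-(k-x)^{2/3},\qquad\tau_k=1/\Delta_k .$$

**Theorem 1.** *The temperatures satisfy $\tau_0<\tau_1<\cdots$, and the following hold.*

*(a) For each $k\ge0$ and each sufficiently small fixed $\eta>0$,*
$$\max_{|\tau-\tau_k|\le\eta}C=\left(\tfrac14\Delta_k^2+o(1)\right)\Lambda^2 .$$
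*Moreover, $C=o(\Lambda^2)$ uniformly on every bounded set of $\tau>0$ that stays away from those $\tau_k$ with $\Delta_k>0$.*

*(b) If $x<1/3$, the limit of $\langle e\rangle$ jumps at $\tau_0$. If $x\ge1/3$, it is continuous on $(0,\tau_1)$. In that case it equals $1$ for $\tau_0\le\tau<\tau_1$, and for $\tau<\tau_0$ it is the solution $e\in(\sqrt x,1)$ of*
$$\tau=\frac{3\,(e^2-x)^{1/3}}{4e}.\tag{4}$$

A closed shell therefore has a first peak of height $\Lambda^2/4\approx4.04\,n^{8/9}$. Relative to this value, the first peak has height $\Delta_0^2$, which decreases strictly with $x$ until it vanishes. It is about $0.48$ at $x=0.114$, about $0.14$ at $x=0.220$, and zero from $x=1/3$ on.

Calorimetry measures differences of energy between finitely spaced temperatures. By Eq. (4), for $x>1/3$ such a difference quotient below $\tau_0$ is asymptotically an average of
$$\Lambda\,\frac{de}{d\tau}=\Lambda\,\frac{4e^2(e^2-x)^{2/3}}{3x-e^2}.\tag{5}$$
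This is only of order $n^{4/9}$. It rises to a finite value and then drops, as at a second-order transition. The filling $x=1/3$ is thus a tricritical point.

The origin of this behavior lies in the distribution of isomers.

**Theorem 2.** *For fixed $K$, uniformly in $a_{\min}(n)\le a\le a_{\min}(n)+KL$,*
$$\ln G(a)=\kappa\,[N(a)-n]^{2/3}+O(L^{6/5}\ln L).\tag{6}$$
*For every $D\ge L$ and $a\le3n^{2/3}+D$,*
$$\ln G(a)\le O\big((LD)^{2/3}+D\ln L\big).\tag{7}$$

Equation (6) says that the entropy comes from distributing $N(a)-n$ vacancies among eight corners. To prove it we must exclude every other source of entropy. We begin with the geometry of a low-lying isomer. The following lemma is a variant of the stability theorem of Ref. [20], and we include a direct proof. Put $\ell=n^{1/3}=L+O(1)$.

**Lemma.** *There is a constant $c>0$ with the following property. If $L\le D\le c\ell^2$ and $a(X)\le3\ell^2+D$, then some box $R$ with sides in $[\ell/2,2\ell]$ satisfies $|X\triangle R|=O(\ell D)$.*

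*Proof.* Fix an axis $i$. Let $P_i$ be the projection of $X$ along it, let $p=|P_i|$, and let $a_i\ge p$ be the number of rows along it. Let $n_z$ be the number of atoms in the layer at height $z$.

A layer that occupies $u$ lines in one direction and $w$ in the other has $uw\ge n_z$. It therefore contains at least $2\sqrt{n_z}$ rows. Hence
$$D\ge(a_i-p)+\sum_z2\sqrt{n_z}\left(1-\sqrt{n_z/p}\right)+(\sqrt p-\ell)^2\left(1+\frac{2\ell}{\sqrt p}\right).$$
All three terms are nonnegative. The last gives $|\sqrt p-\ell|\le\sqrt c\,\ell$. With $\mu_z=\min(n_z,p-n_z)$, each summand is at least $\mu_z/(2\sqrt p)$, so
$$\sum_z\mu_z\le2\sqrt p\,D .$$

Layers with $n_z<2p/3$ have $n_z\le2\mu_z$. For small $c$ they cannot hold all the atoms. Let $I_i$ be the smallest interval containing the remaining layers.

The two end layers of $I_i$ share at least $p/3$ lines along axis $i$. Any such line that is vacant at an intermediate height carries a second row. Since $a_i-p\le D$, we get $n_z\ge p/3-D\ge p/4$ throughout $I_i$, and so $p-n_z\le3\mu_z$ there. It follows that
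$$|X\triangle(P_i\times I_i)|\le6\sqrt p\,D.\tag{8}$$
In particular, $\ell/2\le|I_i|\le2\ell$ for small $c$.

Take $R=I_1\times I_2\times I_3$. By Eq. (8), $|X\setminus R|=O(\ell D)$, which is at most $n/2$ for small $c$.

Now choose two independent uniform points of $R$, and turn the first into the second one coordinate at a time. Every intermediate point is uniform in $R$. Changing coordinate $i$ preserves membership of $P_i\times I_i$, so it changes membership of $X$ with probability $O(\ell D)/|R|$. Therefore
$$\frac{|X\cap R|\,|R\setminus X|}{|R|^2}=\frac{O(\ell D)}{|R|},$$
and $|R\setminus X|=O(\ell D)$. ∎

*Proof of Theorem 2, upper bounds.* Translate $X$ into $[0,n)^3$. A set made of at most $r\ge1$ runs along lines can be specified in $\exp[O(r\ln L)]$ ways. If $D>c\ell^2$, then $X$ has $O(D)$ rows and Eq. (7) follows. Otherwise take $R$ from the Lemma, which can be specified in $\exp[O(\ln L)]$ ways. Let $Y=R\setminus X$ be its set of vacancies.

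*Most lines are regular.* Bisect $R$ along each axis, so that each half of a line in $R$ has at least $\ell/5$ sites. Call a line *regular* if it meets $R$, has atoms in both halves, and carries exactly one row.

At least $3|R|^{2/3}\ge3\ell^2-O(D)$ lines meet $R$. Only $O(|Y|/\ell)=O(D)$ of them have a wholly vacant half. Setting aside one row on each of the others leaves $O(D)$ rows of $X$. Consequently, $O(D)$ of the lines meeting $R$ are irregular, and all irregular lines together carry $O(D)$ rows.

*Atoms outside $R$.* The atoms whose $i$th coordinate is outside $I_i$ form rows along another axis, on lines that miss $R$. Thus $O(D)$ rows specify $X\setminus R$.

*Vacancies away from the corners.* Mark a cube of side $\rho\le\ell/5$ at each corner of $R$. The rest of $R$ is covered by three slabs, the $i$th obtained by deleting the first and last $\rho$ layers along axis $i$. Describe the vacancies of the $i$th slab by runs along that axis.

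Irregular lines contribute $O(D)$ runs. On a regular line the vacancies form two end segments, and a segment that reaches the slab has more than $\rho$ sites. Hence $O(\ell D/\rho)$ runs suffice.

*Vacancies in a corner cube.* Call two neighboring sites of the cube a *flaw* if the one nearer the corner is an atom and the other is a vacancy. Regular lines have no flaws, and each flaw marks the end of a row. So there are $O(D)$ flaws.

Push the vacancies on every line toward the corner along axis 1, then along axis 2, then along axis 3. This is the standard sorting operation of Ref. [21]. A push removes all flaws along its own axis.

A push also does not increase the number of flaws along another axis. Indeed, suppose two adjacent lines have vacancy sets $A$ and $B$, with $A$ nearer the corner. They have $|B\setminus A|$ flaws between them before the push and $\max(|B|-|A|,0)$ afterward.

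The three pushes therefore produce a plane partition of the same volume. Each push alters only lines that contain a flaw, and these lines hold $O(D)$ runs of vacancies. Recording those runs makes the operation reversible.

Suppose the eight cubes contain at most $m$ vacancies in total. By (B) and the concavity of $m^{2/3}$, the logarithm of the number of such isomers is at most
$$\kappa m^{2/3}+O(\ell D\rho^{-1}\ln L).\tag{9}$$
Taking $\rho=\lfloor\ell/5\rfloor$ and $m=O(\ell D)$ proves Eq. (7).

*The number of corner vacancies.* Let $Y'$ consist of the vacancies for which all three lines through the site meet $X$. Then $X\cup Y'$ has the same three projections as $X$.

Pushing a set along the three axes does not enlarge its projections. The result is a plane partition, which is connected and has one row on each occupied line. Hence $a_{\min}(n+|Y'|)\le a(X)\le a$, and so $|Y'|\le N(a)-n$.

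Every other vacancy lies on one of $O(D)$ empty lines, each of which meets the corner cubes in at most $2\rho$ sites. We may thus take
$$m=N(a)-n+O(D\rho).$$
In the range of Eq. (6), result (A) allows $D=O(L)$. Choosing $\rho=\lceil L^{4/5}\rceil$ in Eq. (9) gives the upper bound in Eq. (6).

*Lower bound.* Keep this $\rho$, and let $Q^*$ be the largest quasicube with $a(Q^*)\le a$. On one face, at least $\rho$ sites from its edges, place a square island of side
$$\min\left\{\lfloor(a-a(Q^*))/2\rfloor,\;L-2\rho\right\}.$$
This body has at most $a$ rows. By (A) it has $n+m$ atoms, where $m=N(a)-n-O(L\rho)$.

If $m\le L\rho$, the bound follows from $G(a)\ge1$. Otherwise remove eight plane partitions, of nearly equal volumes totaling $m$, from the corner cubes. Since $m=O(L^2)$, almost all plane partitions of these volumes fit, by (B). The removal preserves connectedness, the bounding box and the number of rows, so different choices give different isomers. Thus $\ln G(a)\ge\kappa m^{2/3}-O(\ln L)$, which completes Eq. (6). ∎

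We now turn the isomer count into specific heats.

*Proof of Theorem 1.* By (A), the ground state has $e\to\sqrt x$. For bounded $e$,
$$N(a)-n=L^2[v(e)-x_n]+O(L),\qquad v(e)=\lfloor e\rfloor+(e-\lfloor e\rfloor)^2 .$$
Theorem 2 then gives, uniformly for bounded $e$,
$$\ln G=\Lambda[s(e)+o(1)],\qquad s(e)=[v(e)-x]^{2/3}\quad(e\ge\sqrt x).$$

*Concentration.* For each $a$, the quantity $G(a)\exp(-\Lambda e/\tau)$ bounds the partition function from below. It also bounds the weight of level $a$ from above. There are $O(L)$ levels per unit of $e$. By Eq. (7), $\ln G\le\Lambda e/(2\tau)$ once $e$ exceeds a large constant.

Hence, along any sequence of reduced temperatures tending to $\tau\in(0,\infty)$, the distribution of $e$ concentrates on the maximizers of
$$s(e)-e/\tau,\qquad e\ge\sqrt x.\tag{10}$$
The contribution from outside any neighborhood of the maximizers is exponentially small in $\Lambda$, including its first two moments.

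*Maximizers with $e\ge1$.* For $e=k+u$ with $k$ an integer and $0<u<1$,
$$s''(e)=\tfrac43\,(k-x+u^2)^{-4/3}\left(k-x+\tfrac13u^2\right).\tag{11}$$
For $k\ge1$ this is positive, so maximizers with $e\ge1$ are integers. The increments $s(k+1)-s(k)=\Delta_k$ decrease strictly.

For $e<1$, concavity of the power $2/3$ gives
$$\frac{s(1)-s(e)}{1-e}\ge\tfrac23y^{-1/3}(1+e)>\Delta_1 .$$
So all maximizers lie in $[\sqrt x,1]$ when $\tau<\tau_1$, and all are integers when $\tau\ge\tau_1$. In the latter range the maximizer is unique except at $\tau_k$, where $k$ and $k+1$ tie.

*Maximizers with $e\le1$.* For $k=0$, Eq. (11) shows that $s$ is strictly concave where $e^2<3x$ and strictly convex where $e^2>3x$. This is the origin of the threshold.

If $x\ge1/3$, then $s$ is strictly concave on all of $[\sqrt x,1]$. For $\tau<\tau_1$ the maximizer is unique. It solves $s'(e)=1/\tau$, which is Eq. (4), until it reaches $e=1$ at $\tau_0$.

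If $x=0$, then $s=e^{4/3}$ is convex on $[0,1]$. The maximizer jumps from $0$ to $1$ at $\tau=1$, in agreement with Eq. (3) at $t=0$.

If $0<x<1/3$, the only candidates are $e=1$ and the unique maximizer on $[\sqrt x,\sqrt{3x}]$. The advantage of the second over the first increases strictly with $1/\tau$. It is positive for small $\tau$ and negative at $\tau_1$. There is therefore exactly one tie, between $1$ and some point $e_-$.

Since $s$ has infinite slope at $\sqrt x$, the point $e_-$ is interior. At the tie,
$$s'(e_-)=\frac{s(1)-s(e_-)}{1-e_-}=\frac1\tau .$$
Write $e_-^2-x=yt^3$ with $0<t<1$, so that $1-e_-^2=y(1-t^3)$. The first equality becomes
$$\frac{4e_-}{3(1+e_-)}=\frac{t(1+t)}{1+t+t^2},\qquad\text{that is,}\qquad e_-=\frac{3t(1+t)}{4+t+t^2}.$$
Substituting into $y=(1-e_-^2)/(1-t^3)$ gives Eq. (2). The entropy jump $s(1)-s(e_-)$ and the temperature of the tie are then those of Eq. (3). This proves (b) and the ordering of the $\tau_k$.

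*Peak heights.* Where the maximizer is unique, $\mathrm{Var}(e)\to0$, so $C=o(\Lambda^2)$ by Eq. (1). At a tie between $e_-$ and $e_+$,
$$\mathrm{Var}(e)\le\tfrac14(e_+-e_-)^2+o(1).$$
The probability that $e$ exceeds the midpoint is continuous in $\tau$. It tends to $0$ just below the tie and to $1$ just above it. It therefore equals $1/2$ along some sequence tending to $\tau_k$, and there the bound is attained.

Since $(e_+-e_-)/\tau_k=\Delta_k$, Eq. (1) gives the stated heights. Uniformity on compact sets of $\tau>0$ follows by taking convergent subsequences.

*The limit $\tau\to0$.* Put $W=(a-a_{\min})/T$ and $Z(\tau)=\sum_X\exp(-W)\ge1$. Then $\langle\exp(W/2)\rangle\le Z(2\tau)$. By Markov's inequality, $W$ exceeds $2\ln Z(2\tau)+u$ with probability at most $\exp(-u/2)$. Thus
$$C\le\langle W^2\rangle\le[2\ln Z(2\tau)+3]^2 .$$
The function $Z$ increases with $\tau$, and for fixed $\tau$,
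$$\Lambda^{-1}\ln Z(\tau)\to\max_e\,[s(e)-(e-\sqrt x)/\tau].$$
The right side tends to zero with $\tau$. This extends the uniform bound down to $T=0$. ∎

In two dimensions the same method shows sensitivity to a single atom. On the square lattice, a cluster with $a$ rows has at most $N(a)=\lfloor a^2/4\rfloor$ atoms, and the ground state has $a_0=\lceil2\sqrt n\,\rceil$ rows. Let $S_0=\ln G(a_0)$ be the ground-state entropy, and put $\lambda=\pi\sqrt{8/3}\;n^{1/4}$.

**Theorem 3.** *On the square lattice, for each fixed $M\ge3$ and as $n\to\infty$,*
$$\max_{0<T\le M/\lambda}C=\frac{1+o(1)}4\left(\sqrt{S_0^2+\lambda^2}-S_0\right)^2 .$$
*For $n=j^2$ this is asymptotic to $\tfrac23\pi^2j$. For $n=j^2+1$ it is asymptotically smaller by the factor $3+2\sqrt2$.*

*Proof.* By passing to subsequences, assume $[N(a_0)-n]/\sqrt n\to\sigma\in[0,1]$. Let $X$ have at most $a=a_0+k$ rows, with $k\le\sqrt n/100$, and let its bounding rectangle be $u\times w$.

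By connectedness every line of the rectangle carries a row, so $a_0\le u+w\le a$. There are thus at most $k$ further rows. Since $(u-w)^2\le a^2-4n$, both sides are of order $\sqrt n$. The rectangle has at most $N(a)-n=O((k+1)\sqrt n)$ vacancies, so $O(k+1)$ lines are irregular.

Pushing the vacancies in the four quadrants as before, and using (C), gives
$$\ln G(a)\le\pi\sqrt{\tfrac83[N(a)-n]}+O((k+1)\ln n).$$
For larger $k$, listing the rows gives $\ln G(a)=O(k\ln n)$.

For fixed $k$, removing four partitions from a nearly square rectangle of area $N(a)$ gives a matching lower bound. Hence
$$\ln G(a_0+k)=\lambda\left[\sqrt{k+\sigma}+o(1)\right].$$

The concentration, peak-height and low-temperature arguments above now apply to $\sqrt{k+\sigma}-k/(\lambda T)$ on the integers $k\ge0$. By concavity, the largest entropy jump is the first, $\lambda(\sqrt{1+\sigma}-\sqrt\sigma)$. It occurs at $\lambda T=\sqrt{1+\sigma}+\sqrt\sigma<3$.

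Since $S_0=\lambda[\sqrt\sigma+o(1)]$, the formula follows. Finally, $\sigma=0$ for $n=j^2$ and $\sigma=1$ for $n=j^2+1$. ∎

## IV. Summary and conclusion

For lattice clusters, the influence of the ground state on the specific heat can be calculated exactly to leading order. In three dimensions the first melting step has a latent heat precisely when $x<1/3$. In two dimensions the peak falls with the ground-state entropy according to Theorem 3.

The filling cycles through $[0,1)$ as a cluster grows, so sharp and gradual behavior alternate, as anticipated in Ref. [4]. As $x\to1$ the gradual step shrinks away and $\Delta_1\to1$, which restores the closed-shell peak.

The results also correct the qualitative rule. Symmetry of the ground state is not sufficient for a first-order step. Take $n=L^3+w^2$ with $L-w$ even and $w^2/L^2\to1/2$. A cube with a centered square island is then a ground state with fourfold symmetry, yet $\Delta_0=0$. What decides the matter is whether the isomer entropy stays concave until the outer layer is complete.

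The scope of these results is limited in four ways:

- They are asymptotic in $n$ and omit vibrations and electronic structure, so they give no numerical prediction for Ga$_{17}^+$ or Ga$_{20}^+$.
- The transitions are surface melting. They move of order $n^{2/3}$ atoms and leave the core crystalline. Disorder here means an incomplete layer or a degenerate ground state, since the model has no amorphous structures.
- The peak-or-no-peak alternative concerns the first step. The later peaks at $\tau_1,\tau_2,\dots$ occur at every filling.
- In the continuous regime, the order $n^{4/9}$ is proved for finite temperature differences. The pointwise bound is $o(n^{8/9})$.

## References

1. Ph. Buffat and J.-P. Borel, Phys. Rev. A **13**, 2287 (1976).
2. G. A. Breaux *et al.*, J. Am. Chem. Soc. **126**, 8628 (2004).
3. A. Aguado and M. F. Jarrold, Annu. Rev. Phys. Chem. **62**, 151 (2011).
4. S. Krishnamurty, S. Chacko, D. G. Kanhere, G. A. Breaux, C. M. Neal, and M. F. Jarrold, arXiv:cond-mat/0507511.
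5. K. Joshi, S. Krishnamurty, and D. G. Kanhere, Phys. Rev. Lett. **96**, 135703 (2006).
6. A. K. Starace *et al.*, J. Chem. Phys. **129**, 144702 (2008).
7. L. E. S. Hoffenberg, A. Khrabry, Y. Barsukov, I. D. Kaganovich, and D. B. Graves, arXiv:2409.02293.
8. M. Bixon and J. Jortner, J. Chem. Phys. **91**, 1631 (1989).
9. P. Labastie and R. L. Whetten, Phys. Rev. Lett. **65**, 1567 (1990).
10. R. Cerf and R. Kenyon, Commun. Math. Phys. **222**, 147 (2001).
11. P. L. Ferrari and H. Spohn, J. Stat. Phys. **113**, 1 (2003).
12. S. Kurz, arXiv:math/0506428.
13. M. Degawa, F. Szalma, and E. D. Williams, arXiv:cond-mat/0501003.
14. D. Ioffe and S. Shlosman, arXiv:1704.06760.
15. L. Alonso and R. Cerf, Electron. J. Combin. **3**, R27 (1996).
16. E. M. Wright, Quart. J. Math. **2**, 177 (1931).
17. L. Mutafchiev, Integers **6**, A13 (2006).
18. G. H. Hardy and S. Ramanujan, Proc. London Math. Soc. **17**, 75 (1918).
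19. P. Erdős and J. Lehner, Duke Math. J. **8**, 335 (1941).
20. D. Ellis, E. Friedgut, G. Kindler, and A. Yehudayoff, arXiv:1510.00258.
21. Y. Dodis, O. Goldreich, E. Lehman, S. Raskhodnikova, D. Ron, and A. Samorodnitsky, "Improved testing algorithms for monotonicity," Proc. RANDOM (1999).
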